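\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{On the monodromy of inhomogeneous Lotka-Volterra systems\\ and the classification of their integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $n$-dimensional Lotka-Volterra systems whose interaction matrix is antisymmetric with all entries above the diagonal equal to 1. For every choice of linear terms, we find all integrals that are multivalued meromorphic or differentially algebraic. If the linear terms form $s$ blocks, exactly $n-s+\mu$ such integrals are functionally independent, where $\mu\in\{0,1,2\}$ is explicit. In these function classes, we prove the conjecture of van der Kamp, McLaren and Quispel that no system outside their two- and three-block family is integrable, and we show that their two undecided subfamilies have no further integral. The proofs use the monodromy of the solutions around their movable singularities.
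\end{abstract}

\section{Introduction}
The integrability of predator-prey models with many species was already studied by Volterra \cite{Vol}. For an antisymmetric interaction matrix he obtained a Hamiltonian formulation by doubling the number of variables, cf.\ \cite{DFO}, and he found an integrable case in which the matrix has rank 2, cf.\ \cite{RZ}. An integrable example of maximal rank is
\begin{equation}\label{HLV}
\dot x_i=x_i\,\big(\sum_{j>i}x_j-\sum_{j<i}x_j\big),\qquad i=1,\ldots,n.
\end{equation}
It has $n-1$ independent integrals and is Liouville integrable \cite{KKQTV} for the bracket
\begin{equation}\label{bra}
\{x_i,x_j\}=x_ix_j,\qquad i<j.
\end{equation}
Its Painlev\'e property was investigated in \cite{BV}. When linear terms are added,
\begin{equation}\label{LV}
\dot x_i=x_i\,\big(r_i+\sum_{j>i}x_j-\sum_{j<i}x_j\big),\qquad i=1,\ldots,n,
\end{equation}
some choices of $r$ are integrable \cite{CHK,KMQ0}, whereas others appear chaotic in numerical studies \cite{CHK}. The largest known integrable family is that of van der Kamp, McLaren and Quispel \cite{KMQ},
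\begin{equation}\label{fam}
r=(b,\ldots,b,\;b+d,\ldots,b+d,\;d,\ldots,d),
\end{equation}
where the middle block may be absent. They solved these systems by quadratures and constructed $n-1$, $n-2$ or $n-3$ integrals, depending on the case. These numbers are lower bounds. In particular, they left open whether their subfamilies M1 and M2 have one more integral, cf.\ \cite[Section 1]{KMQ2}, and they conjectured that no other $r$ is integrable. Christodoulidi, Kouloukas, Drossos and Bountis \cite{CKDB} recently studied $n=4$, and record the completeness of the list as open even in that dimension.

In this paper we answer both questions, for all $n\geq2$ and all $r\in\CC^n\setminus\{0\}$. A \emph{block} is a maximal interval of indices on which $r$ is constant. We denote the number of blocks by $s$, their sizes by $n_1,\ldots,n_s$ and the values of $r$ on them by $\rho_1,\ldots,\rho_s$, so that $\rho_a\neq\rho_{a+1}$. As in \cite{KMQ}, we write $P_{i,j}=x_i+\cdots+x_j$. Every vector field has $n-1$ integrals near a regular point, so an upper bound must refer to a class of functions. We call a germ of an analytic function \emph{admissible} if it is of one of the following two kinds.
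\begin{itemize}
\item \emph{Multivalued meromorphic:} it continues meromorphically along every path in $\CC^n$ that avoids the invariant hyperplanes $P_{i,j}=0$, with $i\leq j$ in the same block. Its branching and growth at these hyperplanes and at infinity are unrestricted.
\item \emph{Differentially algebraic:} together with all its partial derivatives it generates a field of finite transcendence degree over $\CC$. This class is closed under composition and inversion, and contains all Darboux and Liouvillian functions as well as Lambert's W function.
\end{itemize}
All integrals in \cite{KMQ} are admissible. We say that \eqref{LV} is
\begin{itemize}
\item \emph{Liouville integrable} if it has $\lceil n/2\rceil$ independent integrals in involution for \eqref{bra};
\item \emph{nonholonomically integrable} if it preserves a measure and has $n-2$ independent integrals;
\item \emph{B-integrable} \cite{Bog} if, for some $p$, its vector field is one of $p$ independent commuting vector fields with $n-p$ independent common integrals. This includes Liouville integrability for any Hamiltonian structure.
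\end{itemize}

Theorem \ref{count} gives all admissible integrals of \eqref{LV}. Theorem \ref{class} shows that outside the family \eqref{fam} these never suffice for Liouville or nonholonomic integrability, and that \eqref{fam} is exactly the set of meromorphically B-integrable systems. Some restriction on the functions is needed: the conjecture is false for integrals that are merely real analytic on the positive orthant (Proposition \ref{real}).

We use several known ideas. Branching of perturbed solutions as an obstruction to integrals goes back to Kozlov and Ziglin, see \cite[Chapter V]{Koz}. The convergence of iterated commutators is due to Ghys \cite{Ghys}, cf.\ \cite{LR}. Our treatment of differentially algebraic integrals is modelled on Malgrange's Galois groupoid and its specialisation \cite{CD}, although we need no results from that theory. The new ingredient is that the monodromy of \eqref{LV} is generated, to first order, by the pole times of \eqref{HLV}, whose Poisson algebra can be controlled to all orders.

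In section \ref{SecC} we bring the system into Volterra's Hamiltonian form and construct the integrals. Section \ref{SecA} describes the Poisson algebra of the pole times, and section \ref{SecM} relates it to the monodromy. The results are stated in section \ref{SecR} and proved in section \ref{SecP}. We end with a summary, followed by an appendix on commutators.

\section{Contraction and Volterra's Hamiltonian}\label{SecC}
Let the $a$th block be $[\alpha,\beta]$, and define
\[
B_a=\e^{u_a}=P_{\alpha,\beta},\qquad \zeta_i=\ln\frac{P_{\alpha,i}}{P_{i+1,\beta}}\quad(\alpha\leq i<\beta).
\]
For $i\leq j$ in this block we have $\dot P_{i,j}=(\rho_a-P_{1,i-1}+P_{j+1,n})P_{i,j}$. Hence the $B_a$ satisfy a system of the form \eqref{LV}, which is the contraction of \cite{KMQ}, and $\dot\zeta_i=B_a$. If $n_a>1$ we put $\xi_a=\zeta_\alpha$ and $\omega_i=\zeta_i-\zeta_\alpha$ for $\alpha<i<\beta$. If $n_a=1$ we adjoin a new variable $\xi_a$ with $\dot\xi_a=B_a$. This gives
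\begin{equation}\label{ext}
\dot u=\rho+AB,\qquad \dot\xi=B,\qquad \dot\omega=0,
\end{equation}
where $A$ is the antisymmetric $s\times s$ matrix with entries 1 above the diagonal.

\begin{lemma}\label{single}
For $\omega$ in a small ball, a multivalued meromorphic integral of \eqref{LV} is a single-valued meromorphic function of $z=(u,\xi)\in\CC^{2s}$ and $\omega$. The same holds for the components of a multivalued meromorphic vector field that commutes with \eqref{LV}.
\end{lemma}
\begin{proof}
Take a ball on which the $\e^{\zeta_i}$ of each block are distinct. Since $P_{\alpha,i}=B_a/(1+\e^{-\zeta_i})$, the point $x$ is defined, and lies on none of the invariant hyperplanes, outside the hypersurface $\mathcal D=\bigcup_i\{\e^{\zeta_i}=-1\}$. So the integral continues along all paths avoiding $\mathcal D$. As $\dot\zeta_i\neq0$, each point of $\mathcal D$ has a flow box with a simply connected cross-section disjoint from $\mathcal D$. Every branch of the integral extends over this section and then, being constant on orbits, over the box. It therefore continues along all paths in a simply connected space. In flow box coordinates the components of a commuting vector field are integrals, so the same argument applies.
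\end{proof}

On $\CC^{2s}$ we use Volterra's symplectic bracket \cite{Vol,DFO},
\begin{equation}\label{vbra}
\{u_a,u_{a'}\}=A_{aa'},\qquad\{\xi_a,u_{a'}\}=\delta_{aa'},\qquad\{\xi_a,\xi_{a'}\}=0,
\end{equation}
and we write $X_f=\{\cdot,f\}$. Let
\[
S=B_1+\cdots+B_s,\qquad H=S-\rho\cdot\xi,\qquad C_a=u_a-(A\xi)_a.
\]
Then \eqref{ext} is the flow of $X_H$, and we have $X_{C_a}=\partial/\partial\xi_a$ and $\dot C_a=\rho_a$. In particular $H,C_1,\ldots,C_s$ are independent. We introduce the matrix, with rows and columns numbered $0,\ldots,s$,
\[
M=\begin{pmatrix}0&-\rho^T\\ \rho&A\end{pmatrix},
\]
and the number $\kappa=\rho_1-\rho_2+\rho_3-\cdots$. For even $s$ the matrix $A$ is invertible, and for odd $s$ its kernel is spanned by $(1,-1,\ldots,1)$. It follows that
\begin{equation}\label{rank}
\rank M=\begin{cases}s& s\text{ even},\\ s+1& s\text{ odd},\ \kappa\neq0,\\ s-1& s\text{ odd},\ \kappa=0.\end{cases}
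\end{equation}
For $v\in\CC^{s+1}$, the function
\begin{equation}\label{Kv}
K_v=-v_0H+\sum_{a=1}^sv_aC_a=-v_0S+\sum_{a=1}^s\big(v_au_a+(Mv)_a\xi_a\big)
\end{equation}
satisfies $\dot K_v=-(Mv)_0$. So it is an integral that depends on $x$ alone precisely when $v$ lies in
\[
\mathcal V=\{v:(Mv)_a=0\text{ for all }a\in\Lambda\},\qquad\text{where }\Lambda=\{0\}\cup\{a:n_a=1\}.
\]
Let
\begin{equation}\label{mu}
\mu=\dim\{v\in\ker M: v_a=0\text{ for all }a\notin\Lambda\}.
\end{equation}
By antisymmetry, the rows of $M$ indexed by $\Lambda$ have rank $|\Lambda|-\mu$, so $\dim\mathcal V=s+1-|\Lambda|+\mu$. There are $n-2s+|\Lambda|-1$ functions $\omega_i$. In total we have $n-s+\mu$ independent integrals, and their exponentials are Darboux functions. For $s=1$ this number is $n-1$, which is maximal, so in the proofs we assume $s\geq2$.

\section{A Poisson algebra of pole times}\label{SecA}
With $S_j=B_1+\cdots+B_j$, we define
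\[
\epsilon=\frac1S,\qquad \eta_j=\ln\frac{S_j}{S-S_j},\qquad t_j^\pm=\epsilon\,(\pm\pi\ii-\eta_j)\qquad(1\leq j\leq s-1),
\]
and $\theta_j=\eta_j-\eta_{j+1}$, $y_j=\e^{\theta_j}$ for $1\leq j\leq s-2$. Near a real point, $\epsilon,\eta_1,\ldots,\eta_{s-1}$ can replace $u$ as coordinates.

\begin{lemma}\label{PA}
We have $\{\eta_j,S\}=S$, and $\{\eta_i,\eta_j\}=1-\e^{\eta_i-\eta_j}$ for $i\leq j$. Consequently $\{\theta_j,\epsilon\}=0$, and for any function $\psi$,
\begin{gather}
\{\theta_j,\theta_{j+1}\}=(1-y_j)(1-y_{j+1}),\label{thth}\\
\{t_j^+,\epsilon^N\}=N\epsilon^{N+1},\qquad \{t_j^+,\psi(\theta_j)\}=\epsilon\,(1-y_j)\,\psi'(\theta_j).\label{tth}
\end{gather}
\end{lemma}
\begin{proof}
We have $\{S_j,S\}=S_j(S-S_j)$, which gives the first formula. The sums $\alpha=S_i$, $\beta=S_j-S_i$, $\gamma=S-S_j$ satisfy the relations \eqref{bra}. Therefore
\[
\{\eta_i,\eta_j\}=\frac{\beta}{\alpha+\beta}-1+\frac{\alpha\beta+\alpha\gamma+\beta\gamma}{(\alpha+\beta)(\beta+\gamma)}+\frac{\beta}{\beta+\gamma}=1-\frac{\alpha\gamma}{(\alpha+\beta)(\beta+\gamma)}=1-\e^{\eta_i-\eta_j}.
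\]
The other formulas follow by the Leibniz rule.
\end{proof}

Along the flow of $X_S$, which is the homogeneous system, we have $\dot\eta_j=S$. Hence
\begin{equation}\label{sol}
S_j(t)=\frac{S}{1+\e^{-\eta_j-St}}.
\end{equation}
This function has simple poles with residue 1, two of which are $t_j^\pm$.

Let $\mathcal L_N$ be the linear span of the iterated brackets with $N$ entries taken from the $t_j^\pm$. We have $t_1^+-t_1^-=2\pi\ii\epsilon$ and $t_{j+1}^+-t_j^+=\epsilon\theta_j$. By \eqref{tth}, for $N\geq2$ the brackets $\ad_{t_1^+}^{N-1}t_1^-$ and $\ad_{t_j^+}^{N-1}t_{j+1}^+$ are nonzero multiples of
\begin{equation}\label{fjN}
f_{0,N}=\epsilon^N\qquad\text{and}\qquad f_{j,N}=\epsilon^N\psi_N(\theta_j)\quad(1\leq j\leq s-2),
\end{equation}
where $\psi_1=\theta$ and $\psi_{N+1}=N\psi_N+(1-\e^\theta)\psi_N'$. By induction, $\psi_N$ equals $(N-1)!\,\theta$ plus a polynomial in $\e^\theta$, so it is not constant. Thus
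\begin{equation}\label{indep}
\dd f_{0,N_0}\wedge\cdots\wedge\dd f_{s-2,N_{s-2}}\not\equiv0\qquad\text{for all }N_0,\ldots,N_{s-2}\geq2.
\end{equation}

\section{Monodromy and commutators}\label{SecM}
Rescaling $B$ and $t$ turns \eqref{ext} into the system with Hamiltonian $H_\lambda=S-\lambda\,\rho\cdot\xi$. An integral $F$ of \eqref{ext} becomes the integral
\[
F_\lambda(u,\xi)=F(u_1-\ln\lambda,\ldots,u_s-\ln\lambda,\xi).
\]
So we may treat $\lambda$ as a small parameter, while $r$ stays fixed.

Fix $z_0\in\RR^{2s}$. We consider holomorphic germs $g(\lambda,z)=z+O(\lambda)$ at $(0,z_0)$, composed at fixed $\lambda$. We say that $g$ has \emph{order} $N$ and \emph{leading field} $Y$, possibly zero, if $g=z+\lambda^NY(z)+O(\lambda^{N+1})$. The commutator $[g,g']=gg'g^{-1}g'^{-1}$ then has order $N+N'$ and leading field $[Y',Y]$. For $Y=X_f$ and $Y'=X_{f'}$ this field is $X_{\{f,f'\}}$.

At $z_0$ we have $\eta_1<\cdots<\eta_{s-1}$, so the poles of the functions \eqref{sol} are distinct. Choose a loop in the complex $t$-plane, based at 0, that winds once around $t_j^\pm$ and around no other pole. Continuing the solutions of $X_{H_\lambda}$ along it gives a map that is holomorphic near $(0,z_0)$. At $\lambda=0$ this map is a translation by a vector in $2\pi\ii\ZZ^{2s}$. Let $g_j^\pm$ be the map followed by the opposite translation.

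\begin{proposition}\label{mono}
The germ $g_j^\pm$ has order 1 and leading field $2\pi\ii(\rho_j-\rho_{j+1})X_{t_j^\pm}$.
\end{proposition}
\begin{proof}
By variation of constants, the leading field is the integral along the loop of $X_{-\rho\cdot\xi}$, pulled back by the flow of $X_S$. That flow is symplectic, so the result is Hamiltonian, with Hamiltonian
\[
-\oint\rho\cdot\xi(t)\,\dd t=\oint t\,\rho\cdot B(t)\,\dd t=\oint t\,\Big(\rho_sS+\sum_{i=1}^{s-1}(\rho_i-\rho_{i+1})S_i(t)\Big)\dd t=2\pi\ii(\rho_j-\rho_{j+1})\,t_j^\pm.
\]
The integration by parts has no boundary term, as $t=0$ at both ends.
\end{proof}

Let $\Gamma$ be the commutator subgroup of the group generated by the $g_j^\pm$. It has two properties.
\begin{itemize}
\item Translations by $2\pi\ii\ZZ^{2s}$ are symmetries of the system, and so they cancel in each element of $\Gamma$. Hence each $g\in\Gamma$ is the continuation of solutions along a closed loop. It commutes with the flow and with translations of $\xi$. It preserves $H_\lambda$, each $C_a$, and all single-valued meromorphic integrals and commuting vector fields.
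\item Since $\rho_j\neq\rho_{j+1}$, for each bracket $f$ of $N\geq2$ pole times there is a germ in $\Gamma$ of order $N$ whose leading field is $X_f$ times a nonzero constant.
\end{itemize}

We will need elements that converge to the identity at a fixed value of $\lambda$. Let $G$ be any group of germs $z+O(\lambda)$ at $(0,z_0)\in\CC\times\CC^\ell$. For $i=0,1$, let $G_i\subset G$ be a finite set of germs of order $N_i$, and let $Y_i$ be a linear combination of their leading fields. Define
\[
G_{k+2}=\{[g,g']:g\in G_k,\ g'\in G_{k+1}\},\qquad N_{k+2}=N_k+N_{k+1},\qquad Y_{k+2}=[Y_{k+1},Y_k].
\]
We call $(Y_k)$ a \emph{chain}; the shifted sequence $(Y_{k+1})$ is then a chain too. For example, if $f_i\in\mathcal L_{N_i}$ with $N_i\geq2$ for $i=0,1$, and $f_{k+2}=\{f_k,f_{k+1}\}$, then $(X_{f_k})$ is a chain of $\Gamma$. We denote the Fibonacci numbers by $\varphi_k$, with $\varphi_{-1}=1$, $\varphi_0=0$. The next lemma is proved in Appendix A; its first part is the argument of \cite{Ghys}.

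\begin{lemma}\label{chain}
\begin{enumerate}
\item[(i)] For each chain there are $\lambda_0>0$ and a ball $U$ around $z_0$ such that, for all $k$, every $g\in G_k$ is holomorphic on $\{|\lambda|<\lambda_0\}\times U$ and satisfies $|g(\lambda,z)-z|\leq(|\lambda|/\lambda_0)^{N_k}$ there.
\item[(ii)] Suppose that $G$ has $\ell-\nu+1$ invariants, meromorphic in $(\ln\lambda,z)$ for $\ln\lambda\in\CC$ and $z$ near $z_0$, whose differentials with respect to $z$ are generically independent. Then, for any $\nu$ chains, $|Y_k^1\wedge\cdots\wedge Y_k^\nu|^{1/\varphi_k}\to0$ uniformly near $z_0$.
\end{enumerate}
\end{lemma}

\section{Integrability (results)}\label{SecR}
\subsection{The number of integrals}
\begin{theorem}\label{count}
Every admissible integral of \eqref{LV} is, near a generic point, a function of the $\omega_i$ and the $K_v$, $v\in\mathcal V$. Hence the maximal number of functionally independent admissible integrals is $n-s+\mu$, with $\mu$ given by \eqref{mu}.
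\end{theorem}

For the family \eqref{fam}, and for the systems without repeated neighbours, the numbers are as follows.
\begin{itemize}
\item \emph{Two blocks, $\rho=(b,d)$.} The kernel of $M$ is spanned by $(1,d,-b)$. There are $n-1$ integrals if $(n_1-1)d=(n_2-1)b=0$, and $n-2$ otherwise.
\item \emph{Three blocks, $\rho=(b,b+d,d)$, $bd\neq0$.} The kernel is spanned by $(1,d,0,-b)$ and $(0,1,-1,1)$. For $n=3$ there are two integrals. For $n>3$ there are $n-2$ if two blocks have size 1, or if $n_2=1$ and $b+d=0$. Otherwise there are $n-3$.
\item \emph{All blocks of size 1.} For even $n$ there is one integral. For odd $n$ there are two if $\kappa=0$, and none if $\kappa\neq0$.
\end{itemize}

\begin{example}
Take three blocks $(b,b+d,d)$ with $bd\neq0$. The family M1 of \cite{KMQ} has $n_1$ odd and $n_2,n_3$ even. The family M2 has $n_1,n_3$ even, $n_2$ odd and $b+d\neq0$. Both have exactly $n-3$ independent admissible integrals. In particular, the system with $r=(b,b+d,b+d,d,d)$, singled out in the last section of \cite{KMQ}, has no third one.
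\end{example}

\begin{example}
At special parameter values the lists of \cite{KMQ} can be extended. The system with $r=(b,b,b,0,-b,-b,-b)$ belongs to a case of their family O1 for which four integrals are listed. It has five, the additional one being
\[
\e^{u_2+\xi_1-\xi_3}=\frac{x_1x_4(x_6+x_7)}{(x_2+x_3)x_5}.
\]
\end{example}

\subsection{The integrable systems}
\begin{theorem}\label{class}
The following are equivalent.
\begin{enumerate}
\item[(a)] The vector $r$ has the form \eqref{fam}, that is, $s\leq2$, or $s=3$ and $\rho_2=\rho_1+\rho_3$.
\item[(b)] The matrix $M$ has rank 2.
\item[(c)] The system \eqref{LV} is B-integrable with multivalued meromorphic vector fields and integrals.
\end{enumerate}
If these conditions fail, then \eqref{LV} is neither Liouville integrable nor nonholonomically integrable with admissible integrals.
\end{theorem}

For $n=4$, condition (a) gives the six two-parameter families tabulated in \cite{CKDB}, so that table is complete for admissible integrals. When no $\rho_a$ vanishes, condition (b) says that the contracted system is Volterra's integrable case.

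\subsection{Real analytic integrals}
The following observation, of a kind familiar from scattering theory, shows that admissibility cannot be dropped.

\begin{proposition}\label{real}
Let $r\in\RR^n$, and suppose that the equations $r_i+\sum_{j>i}q_j-\sum_{j<i}q_j=0$ have no solution with all $q_j\geq0$. This is so, for instance, if $r_i>r_{i+1}$ for some $i$. Then \eqref{LV} has $n-1$ independent real analytic integrals on $\RR_{>0}^n$.
\end{proposition}

\section{Integrability (proof of results)}\label{SecP}
In sections \ref{DA}--\ref{two} we show that every admissible integral $F$ satisfies
\begin{equation}\label{key}
\dd F\wedge\dd H\wedge\dd C_1\wedge\cdots\wedge\dd C_s=0,
\end{equation}
where the differentials are taken with respect to $z=(u,\xi)$. By scaling, this is equivalent to the same identity for $F_\lambda$ and $H_\lambda$. The theorems are deduced in section \ref{end}.

\subsection{Differentially algebraic integrals}\label{DA}
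In the variables $w=(B,\xi,\omega,\lambda)$, the vector field $Z=X_{H_\lambda}$ is polynomial and $F_\lambda$ is differentially algebraic. We write $F$ for $F_\lambda$. Let $L$ be the differential field it generates over $\CC(w)$, and let $m$ be the transcendence degree of $L$ over $\CC(w)$.

\emph{The monodromy preserves the differential equations of $F$.} Let $p_\alpha$, $|\alpha|\leq m$, be coordinates on the $m$-jets of functions of $w$. Let $\mathfrak p\subset\CC[w,p]$ be the ideal of polynomials that vanish on the jet $jF=(w,\partial^\alpha F)$. The prolongation $Y^{(m)}$ of a vector field $Y$ is linear in $p$, and it satisfies the standard identity
\begin{equation}\label{prol}
(Y^{(m)}Q)(jF)=Y\big(Q(jF)\big)-\sum_{|\alpha|\leq m}\frac{\partial Q}{\partial p_\alpha}(jF)\,\partial^\alpha(YF).
\end{equation}
As $ZF=0$, we have $Z^{(m)}\mathfrak p\subset\mathfrak p$. Let $Q_1,Q_2,\ldots$ be finitely many generators of the $\CC[w]$-module of elements of $\mathfrak p$ of degree at most $D$ in $p$, with $D$ so large that they generate $\mathfrak p$ as an ideal. Then $Z^{(m)}Q_i=\sum_jh_{ij}(w)Q_j$, with polynomials $h_{ij}$.

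Let $\mathcal R$ be the ring of formal power series in $w$ at a point with $z=z_0$, $\lambda=0$. Integrating the above linear system along the loop that defines $g\in\Gamma$, we find that the prolongation of $g$ preserves the module $\mathcal N=\sum_i\mathcal RQ_i$.

Suppose that $g$ has order $N>m$ and leading field $X_f$. Then $g^*-1$ raises the order in $\lambda$, also on functions of jets. So $\hat Y=\log g^*=\lambda^NX_f+O(\lambda^{N+1})$ is a formal vector field, and $\hat Y^{(m)}$ is the logarithm of the prolonged $g^*$. The field $\hat Y$ annihilates $\lambda$, $\omega$, $H_\lambda$ and the $C_a$. By Krull's intersection theorem $\mathcal N$ is $\lambda$-adically closed, and hence $\hat Y^{(m)}\mathcal N\subset\mathcal N$.

\emph{Suitable combinations of these fields annihilate $F$.} Embed $L$ and $\operatorname{Frac}\mathcal R$ over $\CC(w)$ in one differential field $\Omega$; for instance, divide their tensor product by a minimal prime and take fractions. Let $\mathcal C$ be the field of constants of $\Omega$. By \eqref{prol}, the vector $(\partial^\alpha(\hat YF))_{|\alpha|\leq m}$ lies in the kernel of the matrix $(\partial Q_i/\partial p_\alpha)(jF)$. The dimension of this kernel is the transcendence degree of $\CC(jF)$ over $\CC(w)$, which is at most $m$.

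We now use the Wronskian criterion \cite[Chapter II, \S1]{Kol}: if the $m$-jets of $m+1$ elements of $\Omega$ are linearly dependent over $\Omega$, then the elements are linearly dependent over $\mathcal C$. We also use its corollary that $\mathcal C\otimes_\CC\mathcal R\to\Omega$ is injective. For each $j=0,\ldots,s-2$, take $m+1$ germs in $\Gamma$ of distinct orders $N>m+1$, with leading fields nonzero multiples of $X_{f_{j,N}}$. Some nontrivial $\mathcal C$-linear combination $V_j$ of their logarithms satisfies $V_jF=0$.

The lowest term of $V_j$ in $\lambda$ is a nonzero multiple of $\lambda^NX_{f_{j,N}}$ for one of these $N$. By \eqref{indep}, the fields $V_0,\ldots,V_{s-2}$ are linearly independent over $\Omega$. So the $s+2$ covectors $\dd F,\dd H_\lambda,\dd C_a$ annihilate $s-1$ independent vectors in a space of dimension $2s$, and they must be dependent. Their components lie in $L$, so \eqref{key} holds.

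\subsection{Meromorphic integrals: four or more blocks}\label{four}
In the meromorphic case we fix a generic $\omega$, so that $F$ is meromorphic on $\CC^{2s}$ by Lemma \ref{single}. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $J_k$ are nonzero polynomials in a fixed set of variables, with integer coefficients and of degree $O(\varphi_k)$, then $|J_k|^{1/\varphi_k}$ does not tend to zero uniformly on any ball.
\end{itemize}
Indeed, by Cauchy's estimates and re-expansion at the origin, the coefficients of $J_k$ are bounded by $c^{1+\deg J_k}\sup|J_k|$, with $c$ depending only on the ball.

Let $s\geq4$. For $1\leq j\leq s-3$ write $y=y_j$, $y'=y_{j+1}$. By \eqref{thth}, functions of $\epsilon,y,y'$ have the bracket
\[
\{f,h\}=(1-y)(1-y')\,yy'\,(f_yh_{y'}-f_{y'}h_y).
\]
We say that $f$ has \emph{type} $(N,\alpha,\alpha')$ if $f=\epsilon^Ny^\alpha y'^{\alpha'}Q(y,y')$, where $Q$ is an integer polynomial with $Q(0,0)\neq0$. The bracket of two such functions has the sum of their types, provided their two pairs $(\alpha,\alpha')$ are linearly independent. With $h=\{\epsilon\theta_j,\epsilon\theta_{j+1}\}=\epsilon^2(1-y)(1-y')$, the functions
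\[
\{\epsilon\theta_{j+1},h\}=\epsilon^3y(1-y)(1-y')^2,\qquad\{\epsilon\theta_j,h\}=-\epsilon^3y'(1-y)^2(1-y'),\qquad\{\epsilon\theta_j,\{\epsilon\theta_j,h\}\}
\]
lie in $\mathcal L_3,\mathcal L_3,\mathcal L_4$ and have types $(3,1,0)$, $(3,0,1)$, $(4,0,1)$.

We form two chains, taking the first function as $f_0$ and either of the others as $f_1$. By induction, the pairs $(\alpha,\alpha')$ of $f_k$ and $f_{k+1}$ have determinant $\pm1$, and the types add at every step. So the types of $f_k,f_{k+1}$ span the same plane as those of $f_0,f_1$. Also $\deg f_{k+2}\leq\deg f_k+\deg f_{k+1}+2$, so $\deg f_k=O(\varphi_k)$.

Now let $j$ vary, and regard the types as exponent vectors for $(\epsilon,y_1,\ldots,y_{s-2})$. The initial types span $\mathbb Q^{s-1}$. Hence, for every $k$, we can select $s-1$ functions with independent types among the $k$th and $(k+1)$st terms of our chains. Their Jacobian determinant $J_k$ with respect to $(\epsilon,y_1,\ldots,y_{s-2})$ is an integer polynomial of degree $O(\varphi_k)$. It is nonzero, because the logarithmic Jacobian matrix at $y_1=\cdots=y_{s-2}=0$ is the matrix of types.

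If \eqref{key} failed, then $F_\lambda,H_\lambda,C_1,\ldots,C_s$ would be $s+2$ independent invariants of $\Gamma$. Apply Lemma \ref{chain}(ii), with $\ell=2s$ and $\nu=s-1$, to each of the finitely many possible selections. As \eqref{vbra} is symplectic, this gives $|J_k|^{1/\varphi_k}\to0$ uniformly on a ball, contradicting $(*)$.

\subsection{Meromorphic integrals: three blocks with $\kappa\neq0$}\label{three}
Here the functions \eqref{fjN} are in involution, and the obstruction appears one order higher in $\lambda$.

Since $M$ is invertible, $u$ and three functions $K_v$ with $(Mv)_0=0$ form global coordinates on $\CC^6$, by \eqref{Kv}. Fixing the values of the $K_v$ turns $F$ into a meromorphic integral of the equation for $u$. So it suffices to prove that such an integral $F(u)$ is constant.

Let $\chi=u_1-u_2+u_3=C_1-C_2+C_3$. Then $X_\chi=\partial_{\xi_1}-\partial_{\xi_2}+\partial_{\xi_3}$, and $\dot\chi=\lambda\kappa$ along $X_{H_\lambda}$. The surface $\Sigma=\{\eta_1=\eta_1(z_0)\}$ in $u$-space has coordinates $(S,\chi)$ and is transverse to the flow for small $\lambda$. Let $T(\lambda,u)$ be the time elapsed since the orbit crossed $\Sigma$, and let $\tilde S,\tilde\chi,\tilde\xi$ be the values at the crossing. We have
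\[
\tilde S=H_\lambda+\lambda\,\rho\cdot\tilde\xi,\qquad\tilde\chi=\chi-\lambda\kappa T,
\]
and, at $\lambda=0$,
\[
\{T,S\}=1,\qquad\{T,\chi\}=0,\qquad\{\rho\cdot\tilde\xi,S\}=0,\qquad\{\rho\cdot\tilde\xi,\chi\}=\kappa.
\]
The group $\Gamma$ permutes the local orbits, and so it induces a group $\bar\Gamma$ of germs on $\Sigma$. Suppose that $g\in\Gamma$ has order $N$ and leading field $X_f$, with $f=f(S,\chi)$. As $g$ preserves $H_\lambda$ and $\chi$,
\[
\tilde S\circ g-\tilde S=\kappa\lambda^{N+1}f_\chi+O(\lambda^{N+2}),\qquad\tilde\chi\circ g-\tilde\chi=-\kappa\lambda^{N+1}f_S+O(\lambda^{N+2}).
\]
Thus the induced germ has order $N+1$ and leading field $\kappa\{\cdot,f\}_\Sigma$, where $\{S,\chi\}_\Sigma=1$.

Put $\sigma=1-y_1=S/(S+\e^\chi)$. Then $\{\epsilon,\sigma\}_\Sigma=\epsilon^2\sigma(1-\sigma)$ and $f_{1,2}=\epsilon^2(\ln(1-\sigma)+\sigma)$, so that $\{f_{0,2},f_{1,2}\}_\Sigma=-2\epsilon^5\sigma^2$. Because $\kappa\neq0$, the functions
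\[
f_0=\epsilon^2,\qquad f_1=\epsilon^5\sigma^2,\qquad f_{k+2}=\{f_k,f_{k+1}\}_\Sigma
\]
define a chain $Y_k=\{\cdot,f_k\}_\Sigma$ of $\bar\Gamma$. By induction $f_k=\epsilon^{3\varphi_{k+2}-1}\sigma^{2\varphi_k}Q_k(\sigma)$, where $Q_k$ is an integer polynomial of degree $O(\varphi_k)$, and $Q_{k+2}(0)=c_kQ_k(0)Q_{k+1}(0)$ with
\[
c_k=2\varphi_{k+1}(3\varphi_{k+2}-1)-2\varphi_k(3\varphi_{k+3}-1)=6(-1)^k-2\varphi_{k-1}.
\]
This number never vanishes, since $\varphi_{k-1}=3$ only for $k=5$, which is odd. So every $f_k$ is nonzero.

A nonconstant $F(u)$ would give a nonconstant invariant $F_\lambda|_\Sigma$ of $\bar\Gamma$. We have $Y_k\wedge Y_{k+1}=f_{k+2}\,\partial_S\wedge\partial_\chi$, so Lemma \ref{chain}(ii) with $\ell=\nu=2$ would contradict $(*)$.

\subsection{Meromorphic integrals: the rank 2 cases}\label{two}
Let $s=3$ and $\kappa=0$. Choose $q$ with $\rho+Aq=0$, and put $I=H_\lambda-\lambda\,q\cdot C=S-\lambda\,q\cdot u$. Near $(0,z_0)$, the commuting fields
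\[
X_I=X_{H_\lambda}-\lambda\,q\cdot\partial_\xi,\qquad X_\chi=(1,-1,1)\cdot\partial_\xi
\]
span the tangent spaces of the common level sets of $H_\lambda$ and the $C_a$. Hence each $g\in\Gamma$ is obtained by following these two fields for times $\tau_g=(\tau_1,\tau_2)$, which are holomorphic and vanish at $\lambda=0$. They depend only on $(\lambda,u)$, because $g$ commutes with translations of $\xi$. If $g$ has order $N$ and leading field $X_f$ with $f=f(S,\chi)$, then $\tau_g=\lambda^N(f_S,f_\chi)+O(\lambda^{N+1})$.

As $F_\lambda$ is invariant under both $g$ and the flow, $\tau_g(\lambda,u)$ belongs to the group of periods
\[
\Pi=\big\{\tau\in\CC^2:F_\lambda\big(u,\xi-\lambda\tau_1q+\tau_2(1,-1,1)\big)=F_\lambda(u,\xi)\text{ identically in }\xi\big\}.
\]
This group is an analytic subset of $\CC^2$. So its identity component $E$ is a complex subspace, and $\Pi/E$ is a discrete subgroup of $\CC^2/E$, of rank at most 4.

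For $j=0,1$, take five germs in $\Gamma$ corresponding to $f_{j,2},\ldots,f_{j,6}$. Some nontrivial integer combination of their five vectors $\tau_g$ lies in $E$. On the other hand, the determinant of any two nontrivial integer combinations, one for each $j$, is a nonzero holomorphic function of $(\lambda,u)$, as its lowest term in $\lambda$ is nonzero by \eqref{indep}. There are countably many such determinants, so $E=\CC^2$ for almost all $(\lambda,u)$ near the base point. Thus $X_IF_\lambda=X_\chi F_\lambda=0$, which is \eqref{key}.

For $s=2$ the level sets are curves, tangent to $X_I$. The same proof applies with $\chi$, $\tau_2$ and $j=1$ omitted. This completes the proof of \eqref{key}.

\subsection{The classification}\label{end}
\begin{proof}[Proof of Theorem \ref{count}]
By \eqref{key}, at a generic point the full differential of $F$ equals $\dd K_v$ plus a combination of the $\dd\omega_i$, for some $v$ depending on the point. From $\dot F=0$ we get $(Mv)_0=0$. As $F$ does not depend on the adjoined variables, $(Mv)_a=0$ whenever $n_a=1$. So $v\in\mathcal V$, and the count was made in section \ref{SecC}.
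\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The equivalence of (a) and (b) follows from \eqref{rank}. If (b) holds, the functions $K_v$ with $v\in\ker M$ provide $s-1$ independent integrals that depend only on $u$. In the coordinates $(u,\zeta)$, the $n-s$ fields $\partial/\partial\zeta_i$ preserve these integrals and commute with each other and with \eqref{LV}. They are rational in $x$, so (c) holds. From now on we assume that (a) fails.

\emph{B-integrability.} The elements of $\Gamma$ shift $\xi$ by functions of $(\lambda,u)$, so they act on the variables $(u,\zeta)$. Take a chain from section \ref{four}, or lift the sets $G_0,G_1$ of the chain in section \ref{three} to $\Gamma$. As no $f_k$ vanishes, every $G_k$ contains an element that acts nontrivially on $u$. Fix $\lambda$ with $0<|\lambda|<\lambda_0$ at which these countably many elements all act nontrivially.

Suppose that (c) holds. By Lemma \ref{single}, all $G_k$ preserve the rescaled vector fields and integrals. Near a generic point there are coordinates $(\tau,I)$ in which the vector fields are $\partial/\partial\tau_i$ and the integrals are the $I_j$. By Lemma \ref{chain}(i), for large $k$ the elements of $G_k$ are close to the identity, and so they have the form $(\tau,I)\mapsto(\tau+h(I),I)$. Such maps commute. Hence $G_{k+2}$ acts trivially, a contradiction.

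\emph{Nonholonomic integrability.} We have $s-\mu\geq s-\dim\ker M=\rank M-1\geq3$. By Theorem \ref{count} there are at most $n-3$ independent admissible integrals.

\emph{Liouville integrability.} At a generic point, let $\mathcal I$ be the span of the $\dd\omega_i$ and the $\dd K_v$, $v\in\mathcal V$. By Theorem \ref{count}, the differentials of $\lceil n/2\rceil$ independent admissible integrals in involution would span a subspace $\mathcal A\subset\mathcal I$ that is maximal isotropic for \eqref{bra}. Let $\mathcal B$ be the $(s-1)$-dimensional space of covectors $\sum_a\beta_a\dd u_a$ with $\sum_a\beta_a\dot u_a=0$.

For the bracket \eqref{bra} we have $\{u_a,u_{a'}\}=A_{aa'}$, while $\{\zeta_i,u_a\}$ is 1 if $i$ lies in block $a$ and 0 otherwise. This agrees with \eqref{vbra}, so $\{u_a,\omega_i\}=0$ and $\{u_a,K_v\}=-v_0\dot u_a$. Therefore $\mathcal B$ is orthogonal to $\mathcal I$, and maximality gives $\mathcal B\subset\mathcal A\subset\mathcal I$. By \eqref{Kv}, the elements of $\mathcal I$ that involve only the $\dd u_a$ are the $\dd K_v$ with $v\in\ker M$. So $\dim\ker M\geq s-1$, that is, $\rank M\leq2$, a contradiction.
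\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Subtracting consecutive equations gives $r_{i+1}-r_i=q_i+q_{i+1}$, which justifies the stated instance. Let $A_n$ be the interaction matrix of \eqref{LV}. By Farkas' lemma there is $v\in\RR^n$ with $v^TA_n\geq0$ and $v\cdot r>0$. Then $h=\sum_iv_i\ln x_i$ satisfies $\dot h\geq v\cdot r$ on $\RR^n_{>0}$. The flow is complete there, since $|\dot S|\leq S\max_i|r_i|$. So every orbit crosses $\{h=0\}\cong\RR^{n-1}$ exactly once, and transversally. The coordinates of the crossing point are the required integrals.
\end{proof}

\section{Summary and concluding remarks}
For every $r$, we have shown that the multivalued meromorphic and the differentially algebraic integrals of \eqref{LV} are generated by $n-s+\mu$ Darboux functions, which can be read off from the matrix $M$. Integrability in these classes requires $\rank M=2$, and this singles out the family of \cite{KMQ}. The three-block systems M1 and M2 have no further admissible integral. Their solvability is explained instead by the symmetries $\partial/\partial\zeta_i$, which make them B-integrable.

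By rescaling the variables, Theorems \ref{count} and \ref{class} also apply to the systems $\dot x_i=x_i(r_i+\sum_{j>i}a_jx_j-\sum_{j<i}a_jx_j)$ of \cite{CHK,CKDB} when all $a_j\neq0$.

We have not decided whether additional real analytic integrals exist on the positive orthant when the hypothesis of Proposition \ref{real} fails. This includes the systems with a positive equilibrium, for which \cite{CHK,CKDB} give numerical evidence of chaos.

\appendix
\section{Proof of Lemma \ref{chain}}
\textbf{(i)} Let $\|g\|_R$ be the supremum of $|g(\lambda,z)-z|$ over $|\lambda|<\lambda_0$, $|z-z_0|<R$. There is a constant $c\geq1$, depending only on $\ell$, such that if $0<\delta<R$ and $\|g\|_R,\|g'\|_R\leq\delta/c$, then $[g,g']$ is defined on the ball of radius $R-\delta$ and
\[
\|[g,g']\|_{R-\delta}\leq c\,\|g\|_R\,\|g'\|_R/\delta.
\]
To see this, write $g=z+h$, $g'=z+h'$, apply Cauchy's estimates to $gg'-g'g=(h\circ g'-h)-(h'\circ g-h')$, and compose with $(g'g)^{-1}$, which exists on the smaller ball by the contraction principle.

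Fix any small $R\leq1$, and put $R_k=(\frac12+2^{-k-1})R$ and $\delta_0=R/(32c)$. Choose $\lambda_0\leq1$ such that $\|g\|_R\leq\delta_0/4$ for all $g\in G_0\cup G_1$. Using the estimate with $\delta=R_{k+1}-R_{k+2}=2^{-k-3}R$, we obtain by induction $\|g\|_{R_k}\leq4^{-k}\delta_0$ for all $g\in G_k$. Let $U$ be the ball of radius $R/2$. As $g-z$ is divisible by $\lambda^{N_k}$, the Schwarz lemma gives (i). All these maps send $U$ into the ball of radius $R$. So, by the identity theorem, meromorphic functions and vector fields that are invariant under the germs remain invariant for $0<|\lambda|<\lambda_0$ and $z\in U$.

\medskip\noindent
\textbf{(ii)} Choose $U$ and $\lambda_0$ common to the $\nu$ chains. For each chain we have $Y_k=\sum_{g\in G_k}a_gY_g$, where $Y_g$ is the leading field of $g$ and, by induction, $\sum|a_g|\leq c_1^{N_k}$ for some constant $c_1\geq1$. The vector field
\[
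V_k(\lambda,z)=\lambda^{-N_k}\sum_{g\in G_k}a_g\big(g(\lambda,z)-z\big)
\]
is holomorphic and equals $Y_k$ at $\lambda=0$. By (i) it satisfies $|V_k|\leq c_2^{N_k}$, where $c_2=c_1/\lambda_0^2$.

Let $\Phi$ be the vector of invariants. It is a holomorphic submersion in $z$ outside a proper analytic subset of $\CC\times U$. For almost every $z$, this subset meets $\CC\times\{z\}$ in a discrete set. Fix such a $z$. There are arbitrarily small $\varrho<\lambda_0$ for which the segment $\ln\lambda\in\ln\varrho+\ii[0,2\pi]$ avoids that set. On this segment, for large $k$, the identity $\Phi\circ g=\Phi$ and Taylor's formula give $\dd\Phi\,(g-z)=O(|g-z|^2)$, uniformly in $g\in G_k$. Hence $V_k$ lies within a distance $O((c_2\varrho)^{N_k})$ of $\ker\dd\Phi$. The implied constants depend on $z$ and $\varrho$, but not on $k$.

The space $\ker\dd\Phi$ has dimension $\nu-1$, and for each chain $\varphi_k\leq N_k=O(\varphi_k)$. It follows that
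\[
|V_k^1\wedge\cdots\wedge V_k^\nu|=O\big((c_3\varrho)^{\varphi_k}\big)\qquad\text{on }|\lambda|=\varrho,
\]
with $c_3$ independent of $\varrho$. By the maximum principle the same bound holds at $\lambda=0$. Since $\varrho$ can be taken arbitrarily small, the functions $|Y_k^1\wedge\cdots\wedge Y_k^\nu|^{1/\varphi_k}$ tend to zero almost everywhere on $U$. They are uniformly bounded, so they tend to zero in $L^1(U)$. They are also plurisubharmonic, and the mean value inequality makes the convergence uniform on compact subsets. \hfill$\square$

\end{document}
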